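# A short construction of the MacMahon modules of quantum toroidal $\mathfrak{gl}_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Jimbo, Miwa and Mukhin constructed irreducible modules over quantum toroidal $\mathfrak{gl}_1$ with bases of plane partitions having three prescribed asymptotics. We give a short proof of their theorem from the defining relations alone. Every product in the construction is read off from the Hilbert numerator of a set of boxes, so no limit is taken. Every question about poles reduces to the fact that a subgraph of a triangle is empty, a nonempty forest, or the whole triangle.

## 1. The theorem

Fix $q_1,q_2,q_3\in\mathbb C^\times$ such that $q_1^{n_1}q_2^{n_2}q_3^{n_3}=1$ exactly when $n_1=n_2=n_3$. This is the genericity assumption of [FJMM]. Put
$$g(z,w)=\prod_{a=1}^3(z-q_aw),\qquad \delta(z)=\sum_{n\in\mathbb Z}z^n .$$
Let $\mathcal E$ be Miki's quantum toroidal $\mathfrak{gl}_1$ algebra [Mi], in the form used in [FJMM], with the central element $C$ set to $1$. It is generated by the coefficients of
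$$e(z)=\sum_{n\in\mathbb Z} e_nz^{-n},\qquad f(z)=\sum_{n\in\mathbb Z} f_nz^{-n},\qquad \psi^\pm(z)=\sum_{\pm n\ge0}\psi^\pm_nz^{-n}.$$
The $\psi^\pm_n$ all commute and $\psi^\pm_0$ are invertible. The other relations are
$$g(z,w)\psi^\pm(z)e(w)=-g(w,z)e(w)\psi^\pm(z),\tag{R1}$$
$$g(z,w)e(z)e(w)=-g(w,z)e(w)e(z),\tag{R2}$$
$$[e_0,[e_1,e_{-1}]]=0,\tag{R3}$$
$$g(1,1)\,[e(z),f(w)]=\delta(z/w)\big(\psi^+(z)-\psi^-(z)\big),\tag{R4}$$
and those obtained from (R1)–(R3) by replacing $e$ with $f$ and reversing all products.

A module has *level* $(1,K)$ if $(\psi_0^+)^{-1}\psi_0^-$ acts by $K$. It is *tame* if the $\psi_n^\pm$ are diagonalizable with simple joint spectrum. It is *quasifinite* if it is graded, with $e_n,\psi_n^\pm,f_n$ of degrees $1,0,-1$, and its graded pieces are finite-dimensional.

**Boxes.** Let $\mathbb N=\{0,1,\dots\}$. A *box* is a point of $\mathbb N^3$. Order $\mathbb Z^3$ coordinatewise, write $\varepsilon_1,\varepsilon_2,\varepsilon_3$ for the unit vectors, and put $\mathbf 1=(1,1,1)$. Fix $u,K\in\mathbb C^\times$. The *weight* of $x\in\mathbb Z^3$ is
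$$[x]=u\,q_1^{x_1}q_2^{x_2}q_3^{x_3}.$$
Two points have the same weight exactly when they lie on the same *diagonal* $x+\mathbb Z\mathbf 1$.

For partitions $\alpha,\beta,\gamma$ let
$$\Omega=\{x\in\mathbb N^3:\ x_1<\alpha_{x_2+1}\ \text{ or }\ x_3<\beta_{x_2+1}\ \text{ or }\ x_1<\gamma_{x_3+1}\}.$$
Let $\mathcal P$ be the set of lower sets $Y\subset\mathbb N^3$ with $Y\supset\Omega$ and $Y\setminus\Omega$ finite. These are the plane partitions with boundary conditions $(\alpha,\beta,\gamma)$. The box $(i,j,k)$ of [FJMM] is our $(j-1,k-1,i-1)$.

**Hilbert numerators.** Call $J\subset\mathbb N^3$ *stable* if, for some $N$, membership of $x$ in $J$ depends only on the three numbers $\min(x_a,N)$. Stable sets form a Boolean algebra containing $\mathcal P$, and all the sets of boxes used below are stable. A stable set is a finite disjoint union of orthants $x+\sum_{a\in S}\mathbb N\varepsilon_a$, where $S\subset\{1,2,3\}$. Hence
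$$P_J=(1-t_1)(1-t_2)(1-t_3)\sum_{x\in J}t^x=\sum_p m_J(p)\,t^p$$
is a polynomial. Define rational functions
$$\Psi_J(z)=\prod_p\big(1-[p]/z\big)^{-m_J(p)},\qquad \psi_Y(z)=(1-Ku/z)\,\Psi_{\mathbb N^3\setminus Y}(z).\tag{1}$$

**Theorem** ([FJMM, Theorem 3.1]). *The space $M=\bigoplus_{Y\in\mathcal P}\mathbb C|Y\rangle$ carries an action of $\mathcal E$ in which $\psi^\pm(z)$ acts on $|Y\rangle$ by the expansion of $\psi_Y$ in powers of $z^{\mp1}$. It has the following properties.*

1. *$M$ is tame and quasifinite, of level $(1,K)$. It is generated by $|\Omega\rangle$ and $f(z)|\Omega\rangle=0$, so its lowest weight is $\psi_\Omega$.*
2. *$M$ is irreducible if and only if $K$ is not of the form $q_1^{n_1}q_2^{n_2}q_3^{n_3}$ with $n_a\in\mathbb Z$.*
3. *Applying $\sigma\in\mathfrak S_3$ simultaneously to the coordinates and to the $q_a$ preserves $\psi_Y$. The resulting module is isomorphic to $M$ by a map $|Y\rangle\mapsto c_Y|\sigma Y\rangle$.*
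4. *The action is the one induced from the infinite tensor product of Fock modules. That is, the regularized coproduct formulas of [FJMM], recalled in §7, are finite, preserve $M$, and give exactly these operators.*

For example, if $\alpha=\beta=\gamma=(1)$, then $P_{\mathbb N^3\setminus\Omega}=t_1t_2+t_1t_3+t_2t_3-2t_1t_2t_3$. The lowest weight is therefore $(1-Ku/z)(1-u/z)^2/\prod_{a<b}(1-q_aq_bu/z)$.

## 2. Earlier proofs, and what is new

The proof in [FJMM] has four stages. It starts with vector representations and builds Fock modules as regularized infinite tensor products of them [F1]. It then uses a theorem on resonant finite tensor products of Fock modules [F2, Theorem 3.4]. Finally it takes a second regularized limit. The zeros and poles of $\psi_Y$ are listed in a table of local configurations, and tameness is proved by reconstructing $Y$ corner by corner.

More direct approaches are known for related algebras.

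- For Yangians, Procházka [P], Li–Yamazaki [LY] and Galakhov–Li–Yamazaki [GLY] use the correspondence between poles of the eigenvalue and addable or removable boxes. In [LY, GLY] the matrix coefficients are square roots of residues, whose signs must then be chosen consistently. For empty asymptotics there is also a geometric construction using vanishing cycles [RSYZ].
- The closest approach to ours is that of Jimbo and Mukhin [JM], for toroidal $\mathfrak{gl}_2$. They define coefficients using a lexicographic order on boxes, and obtain a module under assumptions on the set of states.
- Freitas and Mukhin [FM] develop this for toroidal $\mathfrak{gl}_n$, including MacMahon modules, using $q$-characters and non-intersecting paths. They treat $n\ge3$ and remark that $n=1,2$ need only minor adjustments.

Thus the theorem, the pole–box correspondence, and the idea of checking relations on ordered coefficients are known. The contribution here is a complete proof for all $\alpha,\beta,\gamma$, with three simplifications.

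- **No limits and no auxiliary modules.** Eigenvalues and matrix coefficients are all given by the finite product $\Psi_J$. Infinite legs need no separate treatment, and tameness becomes cancellation in an integral domain.
- **One lemma about poles.** A lexicographic tail of an upper set is again an upper set. So the lemma that locates the poles of $\psi_Y$ also shows that the coefficients are finite and determines which ones vanish.
- **No enumeration of configurations.** One formula covers all ways of adding two or three boxes. The relations for $f$ follow by transposition.

Several tools are borrowed. Hilbert series of three-legged partitions are standard in Donaldson–Thomas theory [MNOP], and [GLY] obtain lowest weights from the shape of a subcrystal. The graph in Lemma 1 is the upper Koszul complex of a monomial ideal [MS, Chapter 1]. Lemma 4 is a small case of the shuffle algebra description of such actions [FT, N]. Everything we use is proved below.

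## 3. Poles

By definition, $\Psi_{J\sqcup J'}=\Psi_J\Psi_{J'}$. Put
$$\varphi(z,w)=-\frac{g(w,z)}{g(z,w)}=\prod_{a=1}^3\frac{z-q_a^{-1}w}{z-q_aw},$$
so that $\varphi(z,w)\varphi(w,z)=1$ and $\varphi(w,w)=-1$. The octant, a box and a half-line have numerators $1$, $t^x\prod_a(1-t_a)$ and $t^x(1-t_2)(1-t_3)$. With $w=[x]$, this gives
$$\Psi_{\mathbb N^3}=\frac1{1-u/z},\qquad \Psi_{\{x\}}=\varphi(z,w)^{-1},\qquad \Psi_{x+\mathbb N\varepsilon_1}=\frac{(1-q_2w/z)(1-q_3w/z)}{(1-w/z)(1-q_1^{-1}w/z)},\tag{2}$$
and similarly for half-lines in the other two directions.

Each $Y\in\mathcal P$ is a finite disjoint union of boxes and half-lines, so $\Psi_Y(0)=\Psi_Y(\infty)=1$. Therefore
$$\psi_Y(\infty)=1,\qquad \psi_Y(0)=K.\tag{3}$$

For any lower set $Y\subset\mathbb N^3$, a box is *addable* if it is minimal in $\mathbb N^3\setminus Y$, and *removable* if it is maximal in $Y$. Both kinds are called *corners*. We write $Y\pm x$ for the result of adding or removing $x$. These operations preserve $\mathcal P$, because $\Omega$ has no maximal box. By (2),
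$$\psi_{Y+x}(z)=\varphi(z,[x])\,\psi_Y(z).\tag{4}$$

**Lemma 1.** *Let $I\subset\mathbb N^3$ be a nonempty stable upper set with complement $Y$, and let $p$ be the first point of $I$ on some diagonal. The order of the pole of $\Psi_I$ at $[p]$ is $m_I(p)$. This number is at most $1$. It equals $1$ exactly when $p$ is addable or $p-\mathbf 1$ is removable, and these two cases exclude each other.*

*Proof.* The order of the pole is the sum, over the points $p'$ of the diagonal, of
$$m_I(p')=\sum_{S\subset\{1,2,3\}}(-1)^{|S|}\,\chi_I\Big(p'-\sum_{a\in S}\varepsilon_a\Big),$$
where $\chi_I$ is the indicator function of $I$ on $\mathbb Z^3$. If $p'<p$, none of these eight points is in $I$. If $p'>p$, all are. So only $p'=p$ contributes.

Form a graph with a vertex $a$ whenever $p-\varepsilon_a\in I$, and an edge $ab$ whenever $p-\varepsilon_a-\varepsilon_b\in I$, $a\neq b$. Since $I$ is an upper set, this is a subgraph of a triangle. Since $p-\mathbf 1\notin I$,
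$$m_I(p)=1-\#\text{vertices}+\#\text{edges}.$$
This equals $1$ for the empty graph and for the whole triangle. Any other subgraph is a nonempty forest and gives $m_I(p)\le0$.

The graph is empty exactly when $p$ is addable. It is the triangle exactly when $x=p-\mathbf 1$ satisfies $x+\varepsilon_a\in I$ for all $a$. This forces $x\in\mathbb N^3$ and says that $x$ is removable. ∎

Every diagonal meets $I$. So the poles of $\Psi_I$ are simple and correspond bijectively to the corners of $Y$. In particular there are finitely many corners.

We also need one observation about weights.

> $(*)$ If $x\ne y$ and $[y]/[x]\in\{1,q_1,q_2,q_3\}$, then $x$ and $y$ are comparable. Moreover, either $y=x+\varepsilon_a$ for some $a$, or the closed interval between them has at least four points.

Indeed, $y-x$ is $n\mathbf 1$ or $n\mathbf 1+\varepsilon_a$. Its nonzero coordinates have the same sign, and there are at least two of them unless $y-x=\varepsilon_a$.

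## 4. The operators

A *row* is a line parallel to $\varepsilon_1$. Order the rows lexicographically by $(x_2,x_3)$. Given $Y\in\mathcal P$ and a point $x$, split
$$I=\mathbb N^3\setminus Y=L\sqcup H\sqcup R$$
into the parts before, in, and after the row of $x$. Both $R$ and $H\sqcup R$ are nonempty upper sets, so Lemma 1 applies to them.

**Lemma 2.**

*(a) If $x\in I$ and $x-\varepsilon_1\notin I$, then $\Psi_L$ is regular at $[x]$. It is nonzero there exactly when $x$ is addable to $Y$.*

*(b) If $x\in\mathbb Z^3\setminus I$ and $x+\varepsilon_1\in I$, then $\Psi_R$ is regular at $[x]$. It is nonzero there exactly when $x$ is a removable box of $Y$.*

*Proof.* (a) We have $\Psi_L=\Psi_I/\Psi_{H\sqcup R}$. The denominator has a simple pole at $[x]$, because $x$ is minimal in $H\sqcup R$. The point $x$ is the first point of $I$ on its diagonal. Also $x-\mathbf 1$ is not removable, since $x-\mathbf 1+\varepsilon_2\le x-\varepsilon_1\notin I$. So the numerator has a simple pole if $x$ is addable, and no pole otherwise.

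(b) The point $p=x+\mathbf 1$ is the first on its diagonal in both $I$ and $R$. Of the eight points between $x$ and $p$, only $x+\varepsilon_1=p-\varepsilon_2-\varepsilon_3$ lies in $I\setminus R$. Hence $m_R(p)=m_I(p)-1\le0$. Since $p$ is not addable, equality holds exactly when $x$ is removable. ∎

For $x$ addable to $Y$, the sets $L$ and $R$ are the same for $Y$ and for $Y+x$. Put
$$E(Y,x)=\frac{\Psi_L([x])}{1-q_1},\qquad F(Y,x)=\frac{q_1\,(1-Ku/[x])\,\Psi_R([x])}{1-q_1}.$$
By Lemma 2 these numbers are finite, and
$$E(Y,x)\ne0,\qquad\qquad F(Y,x)=0\iff[x]=Ku.\tag{5}$$
Let $\psi^\pm(z)$ act as in the theorem, and define
$$e(z)|Y\rangle=\sum_{x\text{ addable}}E(Y,x)\,\delta([x]/z)\,|Y+x\rangle,$$
$$f(z)|Y\rangle=\sum_{x\text{ removable}}F(Y-x,x)\,\delta([x]/z)\,|Y-x\rangle.\tag{6}$$
The relations will follow from three identities, (7)–(9).

**Residues.** For a corner $x$ let $r_Y(x)=\lim_{z\to[x]}(1-[x]/z)\psi_Y(z)$. If $x$ is addable, then $H=x+\mathbb N\varepsilon_1$. By (2), $\Psi_H$ contributes the factor $(1-q_2)(1-q_3)/(1-q_1^{-1})$ to this limit. Using $\Psi_I=\Psi_L\Psi_H\Psi_R$, and then (4) with $\varphi(w,w)=-1$, we get
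$$g(1,1)\,E(Y,x)F(Y,x)=-r_Y(x)=r_{Y+x}(x).\tag{7}$$

**Squares.** Let $x\neq y$ both be addable to $Y$. They are incomparable, so they lie in different rows, and $\phi=\varphi([x],[y])$ is finite and nonzero by $(*)$.

Suppose the row of $y$ comes first. Adding $y$ deletes one box from the set $L$ of $x$. Adding $x$ deletes one box from the set $R$ of $y$. The other two sets do not change. By (2),
$$E(Y+y,x)=\phi\,E(Y,x),\qquad E(Y+x,y)=E(Y,y),$$
$$F(Y+y,x)=F(Y,x),\qquad F(Y+x,y)=\phi^{-1}F(Y,y).$$
It follows that, whichever row comes first,
$$E(Y+y,x)\,F(Y+x,y)=E(Y,x)\,F(Y,y),\tag{8}$$
$$W(Y,y)\,W(Y+y,x)=\varphi([x],[y])\,W(Y,x)\,W(Y+x,y)\qquad\text{for } W=E,F.\tag{9}$$

## 5. The relations

The $\psi^\pm_n$ commute, and $\psi_0^\pm$ are invertible by (3).

**Relation (R4).** An off-diagonal entry of $e(z)f(w)$ or $f(w)e(z)$ can be nonzero only if it leads from $Y+y$ to $Y+x$, where $x\ne y$ are both addable to the intersection $Y$. Each product has one term there, and the two terms agree by (8).

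By (7), the diagonal entry of $g(1,1)[e(z),f(w)]$ at $Y$ is
$$\delta(z/w)\sum_{x\text{ corner}}r_Y(x)\,\delta([x]/z).$$
By Lemma 1 and (3), $\psi_Y=\text{const}+\sum_{x\text{ corner}} r_Y(x)/(1-[x]/z)$. The expansion of $1/(1-[x]/z)$ at $\infty$ minus its expansion at $0$ is $\delta([x]/z)$. This proves (R4).

**Reduction to $e$.** All our matrices have finitely many nonzero entries in each row and column. The transpose of $f(z)$ is given by the formula for $e(z)$ with $F$ in place of $E$. We will prove (R1)–(R3) using no property of $E$ except (9), which $F$ shares. Transposing then gives the relations for $f$.

**Relation (R1).** Its entry from $Y$ to $Y+x$ follows from (4) by clearing the denominator of $\varphi$.

**Chains.** Let $Y\subset Y'$ lie in $\mathcal P$. Call an order of adding the boxes of $Y'\setminus Y$ *legal* if every intermediate set is a lower set. The legal orders are the linear extensions of $Y'\setminus Y$. Any two are connected by swaps of consecutive incomparable boxes: move the first box of one order to the front of the other, and use induction.

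Put
$$\zeta(z,w)=\frac{g(w,z)}{zw(w-z)},\qquad\text{so that}\qquad \frac{\zeta(z,w)}{\zeta(w,z)}=\varphi(z,w).$$

**Lemma 3.** *If $Y'\setminus Y$ has at most three boxes, they have distinct weights. For two of them, $\zeta([x],[y])=0$ exactly when $y=x+\varepsilon_a$ for some $a$.*

*Proof.* The set $Y'\setminus Y$ contains the interval between any two comparable elements of it. Apply $(*)$. ∎

**Lemma 4.** *If $Y'\setminus Y$ has $r\le3$ boxes, the entry of $e(z_1)\cdots e(z_r)$ from $Y$ to $Y'$ is*
$$c\sum_{(w_1,\dots,w_r)}\ \prod_{i<j}\zeta(w_i,w_j)\prod_i\delta(w_i/z_i),$$
*where $c$ is a constant and the sum is over all orderings of the weights of these boxes.*

*Proof.* An ordering corresponds to adding the box of weight $w_r$ first and that of weight $w_1$ last. It is illegal exactly when some box $x+\varepsilon_a$ is added before $x$. By Lemma 3, this happens exactly when $\prod_{i<j}\zeta(w_i,w_j)=0$.

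For a legal ordering, divide the product of the coefficients $E$ along the chain by $\prod_{i<j}\zeta(w_i,w_j)$. By (9), the quotient does not change under a swap of consecutive incomparable boxes. So it is a constant $c$. ∎

**Relation (R2).** This follows from Lemma 4 with $r=2$, since $g(z,w)\zeta(z,w)$ is antisymmetric.

**Relation (R3).** In this paragraph $x,y,z$ denote the three weights. By Lemma 4, an entry of $[e_0,[e_1,e_{-1}]]$ is a multiple of
$$T=\sum_{\rm cyc}\Big(\frac yz-\frac zy\Big)\big(\zeta(y,z)-\zeta(z,y)\big)\big(\zeta(x,y)\zeta(x,z)-\zeta(y,x)\zeta(z,x)\big).$$
Put $s_\pm=\frac12\sum_a(q_a\pm q_a^{-1})$. Expanding $g$ gives $\zeta=A+s_-B$, where
$$A(x,y)=\frac{x^2+xy+y^2}{xy}-s_+,\qquad B(x,y)=\frac{x+y}{x-y}.$$
Since $A$ is symmetric and $B$ is antisymmetric,
$$T=4s_-^2\sum_{\rm cyc}\frac{(y+z)^2}{yz}\big(A(x,y)B(x,z)+B(x,y)A(x,z)\big).$$
The coefficient of $A(x,y)$ in this sum is
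$$\frac{(y+z)^2}{yz}B(x,z)+\frac{(x+z)^2}{xz}B(y,z)=\frac{B(x,y)B(y,z)B(z,x)}{xyz}\,(x-y)(z^2-xy).$$
The fraction on the right is cyclically invariant. So $T$ is a multiple of
$$\sum_{\rm cyc}A(x,y)(x-y)(z^2-xy)=\sum_{\rm cyc}(x^3-y^3)\Big(\frac{z^3}{xyz}-1\Big)-s_+\sum_{\rm cyc}(x-y)(z^2-xy).$$
In each sum on the right the monomials cancel in pairs. Thus $T=0$, and $M$ is an $\mathcal E$-module.

## 6. Proof of properties 1–3

**Level and grading.** The level is $(1,K)$ by (3). Grade $M$ by $|Y\setminus\Omega|$. Each $Y$ has finitely many addable boxes, so the graded pieces are finite-dimensional. Since $\Omega$ has no removable box, $f(z)|\Omega\rangle=0$.

**Tameness.** Suppose $\psi_Y=\psi_{Y'}$, so that $\Psi_{Y\setminus\Omega}=\Psi_{Y'\setminus\Omega}$. Distinct diagonals have distinct weights. Hence $P_{Y\setminus\Omega}$ and $P_{Y'\setminus\Omega}$ agree in the integral domain
$$\mathbb Z[t_1,t_2,t_3]/(t_1t_2t_3-1)\cong\mathbb Z[t_1^{\pm1},t_2^{\pm1}].$$
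Cancel the nonzero factor $\prod_a(1-t_a)$. We find that $Y\setminus\Omega$ and $Y'\setminus\Omega$ have equally many boxes on each diagonal. On each diagonal both sets are initial segments of the boxes outside $\Omega$. So $Y=Y'$.

**Irreducibility.** By tameness, every submodule is spanned by basis vectors. By (5), a set of basis vectors spans a submodule exactly when it is closed under adding any addable box and removing any removable box of weight different from $Ku$. In particular $|\Omega\rangle$ generates $M$.

If $K$ is not a monomial in the $q_a^{\pm1}$, no box has weight $Ku$. Then every nonzero submodule contains $|\Omega\rangle$ and equals $M$. Otherwise, let $p$ be the first box outside $\Omega$ on the diagonal of weight $Ku$. The vectors $|Y\rangle$ with $p\in Y$ span a nonzero proper submodule.

**Symmetry.** The algebra $\mathcal E$ and definition (1) are symmetric in the three indices, which gives the statement about $\psi_Y$. Transport the permuted module to $M$ by identifying $|\sigma Y\rangle$ with $|Y\rangle$. Its coefficients $E',F'$ satisfy (5), (7) and (9), with the same weights and the same $r_Y$.

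Let $c_Y$ be the product of the ratios $E'/E$ along a legal chain from $\Omega$ to $Y$. By (9), it is independent of the chain. The map $|Y\rangle\mapsto c_Y|Y\rangle$ intertwines $\psi^\pm(z)$ and $e(z)$ by construction. It intertwines $f(z)$ because $EF=E'F'$ by (7).

## 7. Proof of property 4

It remains to compare notation with [FJMM, §§2.2, 3.1, 3.2]. We use only their definitions.

Let $I=\mathbb N^3\setminus Y$. For $k\ge1$, the layer $I_k=I\cap\{x_2=k-1\}$ has the form
$$I_k=(\alpha_k,k-1,\beta_k)+\{(j,0,i):\ i\ge0,\ j\ge\lambda^{(k)}_{i+1}\}$$
for a partition $\lambda^{(k)}$, which equals $\gamma$ for large $k$. Put $u_k=uq_1^{\alpha_k}q_2^{k-1}q_3^{\beta_k}$. In [FJMM], $|Y\rangle$ is the vector $\bigotimes_k|\lambda^{(k)}\rangle$ in the product of Fock modules $\bigotimes_k\mathcal F(u_k)$. Each Fock vector is itself a tensor product, with one factor for each row meeting $I_k$. The factors occur in our order of rows.

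Consider the factor whose row meets $I$ in $x+\mathbb N\varepsilon_1$. On it:

- $\psi^\pm(z)$ acts by the function $\Psi_{x+\mathbb N\varepsilon_1}$ of (2);
- $e(z)$ adds $x$, with coefficient $\delta([x]/z)/(1-q_1)$;
- $f(z)$ removes $x-\varepsilon_1$, with coefficient $q_1\delta([x-\varepsilon_1]/z)/(1-q_1)$.

The coproduct is
$$\Delta\psi^\pm=\psi^\pm\otimes\psi^\pm,\qquad \Delta e=e\otimes1+\psi^-\otimes e,\qquad \Delta f=f\otimes\psi^++1\otimes f.$$
So one multiplies the eigenvalues over all rows for $\psi^\pm$, over the earlier rows for $e$, and over the later rows for $f$. For $e$ and $f$, the resulting rational function is evaluated at the support of the delta function. Infinite products are regularized in two ways, with $N$ large.

*Within layer $k$*, the product is stopped after $N$ rows and multiplied by
$$\frac{1-q_2q_3^Nu_k/z}{1-q_3^Nu_k/z}.$$
The omitted part of $I_k$ is a quadrant with numerator $t^x(1-t_2)$, where $[x]=q_3^Nu_k$. So this factor is $\Psi$ of the omitted part.

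*Across layers*, the product is stopped after $N$ layers and multiplied by $(1-Ku/z)\,G_\gamma(q_2^Nu)$, where
$$G_\lambda(v)=\frac1{1-q_1^{\lambda_1}v/z}\prod_{i\ge1}\frac{1-q_1^{\lambda_i}q_3^iv/z}{1-q_1^{\lambda_{i+1}}q_3^iv/z}.$$
With $\lambda=\lambda^{(k)}$, the numerator of the cylinder $I_k+\mathbb N\varepsilon_2$ is $t_1^{\alpha_k}t_2^{k-1}t_3^{\beta_k}$ times
$$(1-t_3)\sum_{i\ge0}t_1^{\lambda_{i+1}}t_3^i=t_1^{\lambda_1}+\sum_{i\ge1}\big(t_1^{\lambda_{i+1}}-t_1^{\lambda_i}\big)t_3^i .$$
Hence $\Psi_{I_k+\mathbb N\varepsilon_2}=G_{\lambda^{(k)}}(u_k)$. The omitted part of $I$ is the cylinder with $k=N+1$. So the regularizing factor is $1-Ku/z$ times $\Psi$ of the omitted part.

By multiplicativity of $\Psi$, the three regularized products are $\psi_Y$, $\Psi_L$ and $(1-Ku/z)\Psi_R$. By Lemma 2, every term of the coproduct formulas is finite, and every term leading out of $\mathcal P$ vanishes. The remaining terms are exactly (6).

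Finally, each layer is its cylinder with the $\varepsilon_2$-translate of that cylinder removed. Therefore
$$\psi_Y=(1-Ku/z)\,G_{\lambda^{(1)}}(u_1)\prod_{k\ge1}\frac{G_{\lambda^{(k+1)}}(u_{k+1})}{G_{\lambda^{(k)}}(q_2u_k)},$$
where almost all factors equal $1$. This is the product formula of [FJMM, §3.2]. At $Y=\Omega$ it is the lowest weight stated in their theorem. The proof is complete. ∎
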